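\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Ket}[1]{|#1\rangle}
\newcommand{\Bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}

\begin{document}

\title{Classical limit beyond the Ehrenfest time for the quantum baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum baker's map on $N$ qubits is an approximate shift
on a closed ring of symbols for a number of iterations proportional to $N^2$,
the square of the Ehrenfest time. It follows that on this whole time scale the
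coarse-grained transition probabilities converge to those of the classical
Bernoulli shift, except possibly near the times $2N,3N,\ldots$. Complete
symbolic histories are classical almost up to time $2N$. At time $2N$ the
classical limit fails: the probability of return to the left half of phase
space tends to $1/2-2/\pi^2$ instead of $1/2$.
\end{abstract}

\section{Introduction}

The quantum baker's map of Balazs, Voros and Saraceno \cite{BV,Saraceno} is one
of the simplest systems in which to ask for how long a quantum evolution
follows a chaotic classical one. When the Hilbert space has dimension
$D=1/(2\pi\hbar)=2^N$, it belongs to a family of maps on $N$ qubits due to
Schack and Caves \cite{SC}. Soklakov and Schack \cite{SS1} proved that, after
coarse graining, these maps converge to the classical shift for any number $k$
of iterations bounded in advance. Their result was extended to multi-time
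histories \cite{SS2,SSS}, with error terms that are small for $k$ up to order
$\sqrt N$. Tracy and Scott \cite{TS} obtained the classical limit in phase
space whenever the number of momentum bits diverges. Degli Esposti,
Nonnenmacher and Winn \cite{DNW} proved an Egorov theorem for the original map,
in any even dimension, up to times of the order of the Ehrenfest time
$\log_2D=N$. Spectral consequences of such estimates were developed by Shou
\cite{Shou1}. Longer times are understood for the extreme member of the family,
the Walsh-quantized map \cite{AN,Shou2}, which is exactly solvable but has a
different limit in phase space \cite{TS}. For the original map we know of no
rigorous correspondence result that goes past a fixed multiple of $N$.
Numerically, Lakshminarayan \cite{Lak} found large fluctuations of a
correlation function at time $2N$ when $D$ is a power of two.

The classical map sends a point $(q,p)$ of the unit square to
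\begin{equation}
(q',p')=\Bigl(2q-\lfloor 2q\rfloor,\ \tfrac12(p+\lfloor 2q\rfloor)\Bigr)\;.
\end{equation}
If $q=0.s_1s_2\ldots$ and $p=0.s_0s_{-1}\ldots$ in binary, it moves the sequence
$\cdots s_{-1}s_0.s_1s_2\cdots$ one place to the left. The symbol $s_{t+1}$
records whether the orbit is in the left or the right half of the square at
time $t$, and under the uniform measure the symbols are independent fair bits.
The quantum map has room for only $N$ symbols. After $N$ iterations, the
classical image of a phase-space cell is too finely striped to correspond to
any quantum projector. It remains meaningful, however, to ask at any later
time whether coarse measurements have their classical statistics.

In this paper we answer that question for most times up to order $N^2$. A
symbol that leaves the string at the left end re-enters at the right end,
rotated and entangled with its neighbors. We show that it spreads over only a
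bounded number of further sites in each revolution. Measurements at times that
are well separated modulo $N$ therefore probe different qubits, and they are
independent, as they are classically. We also compute exactly the deviation
from the classical limit that occurs after two revolutions.

Several ingredients come from earlier work. The representation of the map as a
shift times a diffraction kernel appears in Refs.~\cite{SS1,ES}, and we compare
its powers with the semiquantum propagators of Saraceno and Voros \cite{SV}.
Chen, Stoudenmire and White \cite{CSW} showed that the Fourier transform
without bit reversal generates little entanglement. Kahanamoku-Meyer
{\it et al.}\ \cite{KM} showed that it is close to a local circuit in the
normalized Hilbert--Schmidt norm, by an estimate similar to our
Eq.~(\ref{fibre}). We prove a form of this locality that can be iterated in the
manner of Lieb and Robinson \cite{LR}, which gives what is called a Frobenius
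light cone \cite{Tran}. Doubling a time range by propagating forward and
backward from its midpoint is a standard device; see, e.g., Ref.~\cite{DJ}.

Section~\ref{sec:background} fixes the notation. The results are stated and
discussed in Sec.~\ref{sec:results}, and they are proved in
Sec.~\ref{sec:proofs}.

\section{Background} \label{sec:background}

Following Ref.~\cite{SS1}, we write $\xi_{a:b}$ for the string of bits running
from $\xi_a$ to $\xi_b$, in increasing or decreasing order of the index, and we
identify a string with the integer it represents in binary. The position
eigenstate $\Ket{x_{1:N}}$ has eigenvalue $0.x_{1:N}1$. The antiperiodic Fourier
transform on $w$ qubits, with its input bits read in reverse order, is the
unitary matrix
\begin{equation} \label{K}
\Bra{x_{1:w}}K_w\Ket{\xi_{1:w}}\eqdef
2^{-w/2}\exp[2\pi i\,2^w(0.x_{1:w}1)(0.\xi_{w:1}1)]\;.
\end{equation}
In particular $K_0=i$. The partially transformed states of Refs.~\cite{SC,SS1}
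are
\begin{equation} \label{basis}
\Ket{\xi_{1:n}.\xi_{n+1:N}}=\Ket{\xi_{n+1:N}}\otimes K_n\Ket{\xi_{1:n}}\;.
\end{equation}
They have $n$ momentum bits and $m=N-n$ position bits. For $N\geq2$ and
$0\leq n\leq N-1$, the quantum baker's map is
\begin{equation} \label{map}
B\Ket{\xi_{1:n}.\xi_{n+1:N}}\eqdef\Ket{\xi_{1:n+1}.\xi_{n+2:N}}\;.
\end{equation}
The map of Ref.~\cite{Saraceno} is the case $m=1$. The classical limit of
Ref.~\cite{SS1} is $N\to\infty$ at fixed $m$.

From now on all operators are written in the basis (\ref{basis}), and
{\it site\/} $j$ means the qubit that carries the label $\xi_j$. We place the
sites on a ring, so that site labels and the distance $\dist$ are taken modulo
$N$. The cyclic shift is $S\Ket{\xi_{1:N}}=\Ket{\xi_{2:N}\xi_1}$, and $Z_j$ is
the diagonal operator $(-1)^{\xi_j}$. Thus $SZ_jS^{-1}=Z_{j-1}$.

We write $\tau$ for the trace divided by the dimension and
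$\|X\|_2=\tau(X^\dag X)^{1/2}$. The operator norm is $\|X\|$, and the ordinary
trace norm is $\|X\|_{\rm tr}$. An operator is {\it supported\/} on a set $A$ of
sites if it acts as the identity on all other sites. The normalized partial
trace $E_A$ over the complement of $A$ is the orthogonal projection onto such
operators, and it does not increase the operator norm.

The coarse graining of Ref.~\cite{SS1} uses a string $\y$ of length $l=N-r$.
Let $P_{\y}$ project on the basis states with $\xi_{r+1:N}=\y$. The initial
state and the shifted projectors are
\begin{equation}
\rho_0\eqdef2^{-r}P_{\y}\;,\qquad
P_{\y}^{r,k}\eqdef S^kP_{\y}S^{-k}\quad(0\leq k\leq r)\;.
\end{equation}

We also need histories \cite{Griffiths,GH}. The operator $Z_{n+1}$ equals $+1$
for $q<1/2$ and $-1$ for $q>1/2$, so the symbol observed at time $t$ is
represented by $Z(t)\eqdef B^{-t}Z_{n+1}B^t$. For a set of times
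$\cT=\{t_1<\cdots<t_L\}$ and strings $\y,\z$ of length $L$, put
\begin{equation} \label{dfunc}
C_{\y}\eqdef\frac{1+(-1)^{y_L}Z(t_L)}{2}\cdots\frac{1+(-1)^{y_1}Z(t_1)}{2}\;,
\qquad \cD(\y,\z)\eqdef\tau(C_{\y}^\dag C_{\z})\;.
\end{equation}
The matrix $\cD$ is the decoherence functional for the uniform initial state.
Its diagonal lists the probabilities of the measurement records, and its other
entries describe interference between them. For the Bernoulli shift it is
$2^{-L}$ times the identity. We measure the deviation from this by
\begin{equation} \label{Delta}
\Delta(\cT)\eqdef\|\cD-2^{-L}\,1\|_{\rm tr}\;,
\end{equation}
which bounds, in particular, the sum of the errors in all $2^L$ probabilities.

Our error terms involve
\begin{equation}
\eps_w\eqdef\sqrt{\frac{2w+1}{2^w}}\;,\qquad
\nu\eqdef\min(n,\lfloor N/2\rfloor)+1\;.
\end{equation}
The sequence $\eps_w$ decreases for $w\geq1$ and satisfies
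\begin{equation} \label{epsfacts}
\eps_w\leq2\cdot2^{-w/3}\;,\qquad \sum_{j\geq w}\eps_j\leq10\,\eps_w\;,
\end{equation}
where the second inequality follows from the first and from
$\eps_{w+j}\leq\eps_w\eps_j$. At fixed $m$, $\eps_\nu$ is of order
$\sqrt N\,2^{-N/4}$. The constants implied by $O(\cdot)$ are absolute, and those
implied by $O_l(\cdot)$ depend only on $l$.

\section{Results} \label{sec:results}

We begin with times below the Ehrenfest time. If $X$ is supported on $[r+1,N]$
and $0\leq k\leq r$, then
\begin{equation} \label{short}
\|B^kXB^{-k}-S^kXS^{-k}\|_2\leq20\,\eps_{r-k+1}\|X\|_2\;.
\end{equation}
Taking $X=P_{\y}$ and squaring gives
\begin{equation} \label{fidelity}
\Tr[P_{\y}^{r,k}B^k\rho_0B^{-k}]=1-O\Bigl(\frac{r-k+1}{2^{r-k}}\Bigr)\;.
\end{equation}
This is the estimate of Ref.~\cite{SS1}, with $r-k+1$ in place of $r$ in the
numerator and with no bound on $k$ fixed in advance. It is only a modest
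refinement, and it stops when the shifted string reaches site 1.

Our main result continues past that point. Let $X$ be supported on $A$, with
$\|X\|\leq1$. For an integer $k$ and a number $d>0$, let $A(k,d)$ be the set of
sites at distance less than $d$ from the cyclically shifted set $A-k$. We will
prove that, for all $N$, $n$, $k$ and $d$,
\begin{equation} \label{cone}
\bigl\|(1-E_{A(k,d)})(B^kXB^{-k})\bigr\|_2
\leq2^{16}\,|A|\,2^{32|k|/N-d/4}+2|k|\,\eps_\nu\;.
\end{equation}
The error doubles after a number of iterations proportional to $N$, whereas in
Eq.~(\ref{fidelity}) it roughly doubles at every iteration. An operator travels
around the ring at one site per step, while its width grows only like $|k|/N$.
It cannot fill the ring before a time of order $N^2$.

To state the classical limit, let $d\geq1$ be an integer. Suppose first that
$t_L-t_1\leq2N-d$, with no other condition on $\cT$. Then
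\begin{equation} \label{block}
\Delta(\cT)=O\bigl(\sqrt d\;2^{-d/4}+LN\eps_{n+1}\bigr)\;.
\end{equation}
At fixed $m$, the complete record of $L$ consecutive symbols is therefore
decoherent and Bernoulli distributed in the limit whenever $2N-L\to\infty$. The
threshold $2N$ is optimal. Indeed, $\cD$ has unit trace and is a Gram matrix of
vectors in a space of dimension $4^N$, so that
$\Delta(\cT)\geq2(1-2^{2N-L})$. This is the dimensional bound on quantum
dynamical entropy \cite{ALPZ}.

A longer history can thus be classical only if some times are left out. We call
$\cT$ {\it $d$-admissible\/} if it can be partitioned into groups such that
\begin{itemize}
\item[(i)] two times in the same group differ by at most $2N-d$;
\item[(ii)] the difference of two times in different groups is at distance at
least $d$ from every multiple of $N$.
\end{itemize}
For every $d$-admissible set of duration $T=t_L-t_1$,
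\begin{equation} \label{long}
\Delta(\cT)=O\bigl(L\,2^{32T/N-d/8}+L(T+N)\,\eps_\nu\bigr)\;.
\end{equation}
Admissibility implies $L\leq2N$. Hence, for any fixed $0<\gamma<1/2$,
\begin{equation} \label{power}
\Delta(\cT)=O\bigl(N2^{-\gamma N/16}+N^3\eps_\nu\bigr)
\qquad\mbox{if }d\geq\gamma N\mbox{ and }T\leq\frac{\gamma N^2}{512}\;.
\end{equation}
At fixed $m$, the error is bounded by a positive power of $\hbar$ for times up
to a constant multiple of $(\log\hbar)^2$. It still tends to zero if only
$n\geq7\log_2N$.

In the setting of Ref.~\cite{SS1}, this has the following consequence. Let
$|\y|=|\z|=l$, and let $k\geq l$ be at distance at least $d+l$ from each of
$2N,3N,4N,\ldots$. Then
\begin{equation} \label{cells}
\Tr[P_{\z}B^k\rho_0B^{-k}]
=2^{-l}+O_l\bigl(2^{32k/N-d/8}+(k+N)\,\eps_\nu\bigr)\;,
\end{equation}
and $2^{-l}$ is the classical value. Given fixed $l$ and $m$ and any horizon
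$k_{\rm max}=o(N^2)$, we can choose $d$ with $1+k_{\rm max}/N\ll d\ll N$. The
classical limit then holds uniformly for $l\leq k\leq k_{\rm max}$, apart from
a vanishing fraction of these times. In this sense it holds at {\it typical\/}
times.

Atypical times do occur. Let $R(k)=\frac12+\frac12\tau(Z(0)Z(k))$ be the
probability that the uniform state on the left half of the square is found in
the left half after $k$ iterations. Classically $R(k)=1/2$ for all $k\geq1$. Let
$N\to\infty$ with $N\eps_{n+1}\to0$, for example at fixed $m$. For every fixed
$\sigma\geq0$,
\begin{equation} \label{echo}
\lim R(2N-\sigma)=\frac12-\frac1{2^\sigma\pi^2}
\sideset{}{'}\sum_{|\balpha|=|\bbeta|=\sigma+1}
\frac{1}{(\balpha-\bbeta)(\bar{\balpha}-\bar{\bbeta})}\;.
\end{equation}
Here the bar reverses a string, and the sum runs over ordered pairs of strings
that differ both in the first and in the last bit. In particular,
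\begin{equation} \label{echovalues}
\lim R(2N)=\frac12-\frac2{\pi^2}\simeq0.297\;,\qquad
\lim R(2N-1)=\frac12+\frac8{9\pi^2}\simeq0.590\;.
\end{equation}
The echo ends abruptly, since $\lim R(2N+s)=1/2$ for every fixed $s\geq1$.
Up to normalization, $R(k)$ is the correlation function computed numerically
in Ref.~\cite{Lak}. The fluctuation seen there at time $2N$ therefore survives
as $\hbar\to0$.

These results have definite limits. The long-time arguments use $D=2^N$ in an
essential way. The estimates concern coarse-grained states and the norm
$\|\cdot\|_2$, so they allow for atypical pure states like those of
Ref.~\cite{SS1} and do not replace the operator-norm estimates of
Ref.~\cite{DNW}. The numerical constants are crude. We have not evaluated $R(k)$
near $3N,4N,\ldots$, and we make no claim about times beyond order $N^2$.

\section{Derivations and proofs} \label{sec:proofs}

\subsection{First iteration}

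For an interval $I=[a,b]\subseteq[1,N]$, let $K_I$ be the matrix $K_{|I|}$ acting
on the sites of $I$, and put
\begin{equation}
K\eqdef K_{[1,N]}\;,\qquad V_{[a,b]}\eqdef K_{[a+1,b]}^\dag K_{[a,b]}\;,\qquad
V_w\eqdef V_{[1,w]}\;.
\end{equation}
By Eqs.~(\ref{basis}) and (\ref{map}), the matrix element of $B$ from
$\xi_{1:N}$ to $\eta_{1:N}$ vanishes unless $\eta_{n+1:N-1}=\xi_{n+2:N}$ (an
empty condition if $m=1$). It then equals
$\Bra{\eta_N\eta_{1:n}}(1\otimes K_n^\dag)K_{n+1}\Ket{\xi_{1:n+1}}$. Hence
\begin{equation} \label{BSV}
B=SV_{n+1}\;.
\end{equation}
In this section we prove two estimates, valid for $w\geq1$. The first is
\begin{equation} \label{cauchy}
\|V_{w'}-V_w\|_2\leq\eps_w\qquad(w'\geq w)\;.
\end{equation}
The second is that, if $X$ acts as the identity on $I\cap[a,a+w-1]$, then
\begin{equation} \label{comm}
\|V_IXV_I^\dag-X\|_2\leq2\eps_w\|X\|_2\;.
\end{equation}
It is important for the later iteration that the right side contains $\|X\|_2$
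and not $\|X\|$.

Let $q_I$ and $p_I$ be the diagonal operators with eigenvalues $0.\xi_{a:b}1$ and
$0.\xi_{b:a}1$. Both equal $1/2$ if $I$ is empty. Split $I$ into a left part
$I_1$ and a right part $I_2$, of lengths $w_1$ and $w_2$. Then
\begin{equation} \label{split}
q_I=q_{I_1}+2^{-w_1}(q_{I_2}-\tfrac12)\;,\qquad
p_I=p_{I_2}+2^{-w_2}(p_{I_1}-\tfrac12)\;.
\end{equation}
In Eq.~(\ref{K}), $q$ is evaluated on the output string and $p$ on the input
string. Since $2^{w_1}q_{I_1}-\frac12$ and $2^{w_2}p_{I_2}-\frac12$ are integers,
we have, modulo 1,
\begin{equation}
2^{w_1+w_2}q_Ip_I=2^{w_1}q_{I_1}p_{I_1}+2^{w_2}q_{I_2}p_{I_2}
+(p_{I_1}-\tfrac12)(q_{I_2}-\tfrac12)-\tfrac14\;.
\end{equation}
This gives the Cooley--Tukey factorization \cite{CT} in the form
\begin{equation} \label{CT}
K_I=-iK_{I_1}\Theta_{I_1,I_2}K_{I_2}\;,\qquad
\Theta_{I_1,I_2}\eqdef\exp[2\pi i(p_{I_1}-\tfrac12)(q_{I_2}-\tfrac12)]\;.
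\end{equation}

Next we need the moduli of the entries of $V_w$, which are given by the closed
form of Ref.~\cite{SS1}. Put $W=2^w$. Label a column by the integer
$u=\xi_{w:1}<W$, and a row by the bit $\eta_1$ and the integer $v<W/2$ formed by
the remaining bits in reverse order. Let
\begin{equation}
\zeta\eqdef p_{[1,w]}(\xi)-p_{[2,w]}(\eta)=\frac{u-2v-\frac12}{W}\;,
\qquad|\zeta|<1\;.
\end{equation}
The entry is a geometric sum of $W/2$ terms. Because $W\zeta$ is a half-integer,
\begin{equation} \label{modulus}
|\Bra\eta V_w\Ket\xi|=\frac{\sqrt2}{W}
\left|\frac{\sin(\pi W\zeta/2)}{\sin\pi\zeta}\right|
=\frac1{W|\sin\pi\zeta|}\;.
\end{equation}

Now let $w'>w$ and $I_2=[w+1,w']$. Applying Eq.~(\ref{CT}) to both factors of
$V_{w'}$, we find
\begin{equation} \label{fibres}
V_{w'}=K_{I_2}^\dag\,\Theta_{[2,w],I_2}^\dag V_w\Theta_{[1,w],I_2}\,K_{I_2}
=\sum_\theta V_w^\theta\otimes\Pi_\theta\;.
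\end{equation}
Here $\theta\in(-\frac12,\frac12)$ runs over the eigenvalues of
$K_{I_2}^\dag(q_{I_2}-\frac12)K_{I_2}$, the $\Pi_\theta$ are its spectral
projectors, and
$\Bra\eta V_w^\theta\Ket\xi=e^{2\pi i\theta\zeta}\Bra\eta V_w\Ket\xi$. With
$g\eqdef W(1-|\zeta|)$, Eq.~(\ref{modulus}) implies
\begin{equation}
|\Bra\eta V_w^\theta-V_w\Ket\xi|
\leq\frac{2|\sin(\pi\zeta/2)|}{W|\sin\pi\zeta|}
=\frac1{W\cos(\pi\zeta/2)}\leq\frac1g\;.
\end{equation}
For each sign of $\zeta$, the number $g$ takes the values
$\frac32,\frac52,\ldots,W-\frac12$. The equation $u-2v=s$ has at most $(W+1-s)/2$
solutions if $s\geq1$, and at most $(W-|s|)/2$ if $s\leq0$. Allowing for the two
values of $\eta_1$, at most $g+\frac12$ entries share a given $\zeta$. Therefore
\begin{equation} \label{fibre}
\|V_w^\theta-V_w\|_2^2\leq\frac2W\sum_g\frac{g+\frac12}{g^2}
\leq\frac2W\int_1^W\Bigl(\frac1x+\frac1{2x^2}\Bigr)dx
\leq\frac{2\ln W+1}{W}\leq\eps_w^2\;,
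\end{equation}
where the second step uses convexity.

If $X$ acts as the identity on $[1,w]$, the trace factorizes, and
Eqs.~(\ref{fibres}) and (\ref{fibre}) give
\begin{equation}
\|(V_{w'}-V_w)X\|_2^2
=\sum_\theta\|V_w^\theta-V_w\|_2^2\;\tau(X^\dag\Pi_\theta X)
\leq\eps_w^2\|X\|_2^2\;.
\end{equation}
The same bound holds for $X(V_{w'}-V_w)$. The case $X=1$ is Eq.~(\ref{cauchy}).
Since $X$ commutes with $V_w$, we also obtain Eq.~(\ref{comm}) for $|I|>w$, after
relabeling the sites. For $|I|\leq w$ the left side of Eq.~(\ref{comm}) is zero.

\subsection{$k$-th iteration} \label{sec:kth}

Let $X$ be supported on $[r+1,N]$. For $1\leq j\leq k\leq r$, the operator
$S^{j-1}XS^{1-j}$ acts as the identity on the first $r+1-j$ sites. By
Eqs.~(\ref{BSV}) and (\ref{comm}), replacing $B$ by $S$ in the $j$-th step
causes an error of at most $2\eps_{r+1-j}\|X\|_2$. Summing with
Eq.~(\ref{epsfacts}) proves Eq.~(\ref{short}). For $X=P_{\y}$, the square of its
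left side is $2\|P_{\y}\|_2^2\,(1-\Tr[P_{\y}^{r,k}B^k\rho_0B^{-k}])$, which
gives Eq.~(\ref{fidelity}).

We turn to Eq.~(\ref{cone}). The first step is to replace many iterations of
$B$ by two Fourier transforms. For $0\leq h\leq N$, define the semiquantum
propagator
\begin{equation} \label{U}
U_h\eqdef(SV_{N-h+1})\cdots(SV_{N-1})(SV_N)=S^hK_{[h+1,N]}^\dag K\;.
\end{equation}
The second equality holds because $S^{1-j}V_{N-j+1}S^{j-1}=V_{[j,N]}$, so that
the product telescopes. Comparing the factors one at a time by means of
Eq.~(\ref{cauchy}), we get
\begin{equation} \label{semi}
\|B^h-U_h\|_2\leq\sum_{j=1}^h\eps_{\min(n+1,\,N-j+1)}\;.
\end{equation}

The second step is to bound the spreading caused by one Fourier transform.
Expand an operator in tensor products of Pauli matrices, and let $Q_j$ be the
orthogonal projection that keeps the terms acting nontrivially on site $j$. We
claim that, for $j\in I=[a,b]$ and every $X$,
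\begin{equation} \label{influence}
\|Q_j(K_IXK_I^\dag)\|_2\leq6\sum_{j'\in I}2^{-|j-j'|/3}\,\|Q_{j'}X\|_2\;.
\end{equation}

Suppose first that $X$ acts as the identity on all $j'\in I$ with $|j'-j|<w$,
where $w\geq1$. Use Eq.~(\ref{CT}) with $I_1=[a,j-1]$ and $I_2=[j,b]$. Since
$K_{I_2}=K_{[j+1,b]}V_{I_2}$, Eq.~(\ref{comm}) shows that $K_{I_2}XK_{I_2}^\dag$
is within $2\eps_w\|X\|_2$ of
\begin{equation}
X'\eqdef K_{[j+1,b]}XK_{[j+1,b]}^\dag\;.
\end{equation}
This operator acts as the identity on site $j$ and on
$I_0\eqdef I_1\cap[j-w+1,j-1]$. By Eq.~(\ref{split}),
$q_{I_2}-\frac12=-\frac14Z_j+\frac12(q_{[j+1,b]}-\frac12)$, so that
\begin{equation}
\Theta_{I_1,I_2}=\Theta'\;
e^{-i\pi(p_{I_1}-p_{I_0})Z_j/2}\;e^{-i\pi(p_{I_0}-1/2)Z_j/2}\;,
\end{equation}
where $\Theta'$ is a unitary that does not act on site $j$. The last factor
commutes with $X'$. The middle factor is within $\pi2^{-w-1}$ of the identity in
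operator norm, because $\|p_{I_1}-p_{I_0}\|\leq2^{-w}$ by Eq.~(\ref{split}).
Finally, $Q_j$ annihilates $K_{I_1}\Theta'X'\Theta'^\dag K_{I_1}^\dag$. It
follows that
\begin{equation} \label{gap}
\|Q_j(K_IXK_I^\dag)\|_2\leq(2\eps_w+\pi2^{-w})\|X\|_2
\leq6\cdot2^{-w/3}\|X\|_2\;.
\end{equation}
For $w=0$, with no condition on $X$, the final bound is trivially true.

For general $X$, let $X_w$ collect the Pauli terms whose nontrivial site
$j'\in I$ nearest to $j$ has $|j'-j|=w$. Terms that are trivial on all of $I$ do
not contribute to the left side of Eq.~(\ref{influence}). The norm $\|X_w\|_2$ is
at most the sum of $\|Q_{j'}X\|_2$ over the sites $j'\in I$ with $|j'-j|=w$.
Applying Eq.~(\ref{gap}) to each $X_w$ proves Eq.~(\ref{influence}).

By Eq.~(\ref{K}), $K_I^\dag$ is obtained from $K_I$ by complex conjugation and
reversal of the order of the sites in $I$. Both operations preserve the form of
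Eq.~(\ref{influence}), which therefore holds for $K_I^\dag$ as well. For
$j\notin I$, conjugation by $K_I$ or $K_I^\dag$ leaves $\|Q_jX\|_2$ unchanged.

The third step is the iteration. Define
\begin{equation}
\Phi_A(X)\eqdef\sum_{j=1}^N2^{\dist(j,A)/4}\,\|Q_jX\|_2\;.
\end{equation}
We have $\dist(j,A)\leq\dist(j',A)+|j-j'|$ and
$6\sum_{w\in\mathbb Z}2^{-|w|/12}<2^8$. Hence Eq.~(\ref{influence}) gives
\begin{equation} \label{growth}
\Phi_A(K_I^{\pm1}XK_I^{\mp1})\leq2^8\,\Phi_A(X)\;,\qquad\mbox{while}\qquad
\Phi_{A-h}(S^hXS^{-h})=\Phi_A(X)\;.
\end{equation}
Every Pauli term removed by $E_{A(k,d)}$ is nontrivial on some site at distance
at least $d$ from $A-k$. For any operator $Y$, therefore,
\begin{equation} \label{tail}
\|(1-E_{A(k,d)})Y\|_2\leq2^{-d/4}\,\Phi_{A-k}(Y)\;.
\end{equation}

Write $k\geq0$ as a sum of at most $2k/N+1$ integers $h\leq\lceil N/2\rceil$, and
let $U$ be the product of the corresponding $U_h$. Equation (\ref{semi}) gives
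$\|B^k-U\|_2\leq k\eps_\nu$. If $X$ is supported on $A$ and $\|X\|\leq1$, then
$\Phi_A(X)\leq|A|$. Each $U_h$ contains two Fourier transforms, so
\begin{equation}
\|B^kXB^{-k}-UXU^\dag\|_2\leq2k\eps_\nu\;,\qquad
\Phi_{A-k}(UXU^\dag)\leq2^{16(2k/N+1)}|A|\;.
\end{equation}
Together with Eq.~(\ref{tail}), this is Eq.~(\ref{cone}). For negative times the
same argument applies to $U^\dag$.

\subsection{Histories} \label{sec:histories}

Since $V_{n+1}$ does not act beyond site $n+1$, we have exactly
$Z_{n+1}=B^{m-1}Z_NB^{1-m}$. The quantities $\Delta(\cT)$ and $R(k)$ are
unchanged by a common translation of all times. For the rest of the paper we
may therefore take $Z(t)=B^{-t}Z_NB^t$.

We first show that $\cD$ is stable under small changes of the observables. For
operators $Y_1,\ldots,Y_L$ of norm at most one and strings $\balpha,\bbeta$ of
length $L$, let
\begin{equation}
Y^{\balpha}\eqdef Y_L^{\alpha_L}\cdots Y_1^{\alpha_1}\;,\qquad
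G[Y](\balpha,\bbeta)\eqdef2^{-L}\,\tau\bigl((Y^{\balpha})^\dag Y^{\bbeta}\bigr)\;.
\end{equation}
Write $G[Z]$ for the case $Y_j=Z(t_j)$. Expanding the product in
Eq.~(\ref{dfunc}) shows that $\cD$ is conjugate to $G[Z]$ by the orthogonal
matrix $2^{-L/2}(-1)^{\y\cdot\balpha}$. Thus
$\Delta(\cT)=\|G[Z]-2^{-L}1\|_{\rm tr}$.

Now $G[Y]=\Gamma^\dag\Gamma$, where the columns of $\Gamma$ are the $2^L$ vectors
$2^{-L/2}Y^{\balpha}$ in the Hilbert space of operators with norm $\|\cdot\|_2$.
The Frobenius norm of $\Gamma$ is at most one, so $\|G[Y]\|_{\rm tr}\leq1$. For a
second family $Y'$, the Frobenius norm of $\Gamma-\Gamma'$ is at most
$\max_{\balpha}\|Y^{\balpha}-Y'^{\balpha}\|_2\leq\sum_j\|Y_j-Y'_j\|_2$. The
Cauchy--Schwarz inequality then yields
\begin{equation} \label{stable}
\|G[Y]-G[Y']\|_{\rm tr}\leq2\sum_{j=1}^L\|Y_j-Y_j'\|_2\;.
\end{equation}

To prove Eq.~(\ref{block}), put $w=\lceil d/2\rceil$ and translate $\cT$ into the
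interval $[-(N-w),\,N-w+1]$. On this interval define
\begin{equation}
Y(t)\eqdef\left\{\begin{array}{ll}
Z_{N+t}&\mbox{if $t\leq0$}\;,\\
K^\dag Z_tK=U_t^\dag Z_NU_t&\mbox{if $t\geq1$}\;.\end{array}\right.
\end{equation}
By Eq.~(\ref{short}), $\|Z(t)-Y(t)\|_2\leq20\eps_{N+t}$ for $t\leq0$. By
Eq.~(\ref{semi}), $\|Z(t)-Y(t)\|_2\leq2t\eps_{n+1}+20\eps_{N-t+1}$ for $t\geq1$.
The sum of these errors over $\cT$ is at most $400\eps_w+2LN\eps_{n+1}$.

All entries of $K$ have modulus $2^{-N/2}$. Any diagonal operators $F$ and $F'$
consequently satisfy
\begin{equation} \label{unbiased}
\tau(K^\dag FKF')=\tau(F)\,\tau(F')\;.
\end{equation}
For $Y_j=Y(t_j)$, time ordering gives
$Y^{\balpha}=K^\dag F_{\balpha}KF'_{\balpha}$. Here $F_{\balpha}$ and
$F'_{\balpha}$ are products of distinct $Z_j$, and together they determine
$\balpha$. By cyclicity of the trace and Eq.~(\ref{unbiased}),
\begin{equation}
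\tau\bigl((Y^{\balpha})^\dag Y^{\bbeta}\bigr)
=\tau(F_{\balpha}F_{\bbeta})\,\tau(F'_{\bbeta}F'_{\balpha})
=\delta_{\balpha\bbeta}\;.
\end{equation}
So $G[Y]=2^{-L}1$ exactly, and Eq.~(\ref{stable}) proves Eq.~(\ref{block}).

Now let $\cT\subseteq[0,T]$ be $d$-admissible, with groups $\cT_1,\cT_2,\ldots$.
This time let $Y(t)=E_{A_t}Z(t)$, where $A_t$ consists of the sites at distance
less than $d/2$ from site $t$ (mod $N$). Equation (\ref{cone}) with $A=\{N\}$ and
$k=-t$ gives
\begin{equation}
\|Z(t)-Y(t)\|_2\leq\kappa\eqdef2^{16+32T/N-d/8}+2T\eps_\nu\;.
\end{equation}
By condition (ii), the sets $A_t$ for times in different groups are disjoint.
The corresponding operators commute and their normalized traces factorize.
Hence $G[Y]$ is the tensor product of the matrices belonging to the separate
groups. We apply Eq.~(\ref{stable}) once to $\cT$ and once to each group. Since
every tensor factor has trace norm at most one, this gives
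\begin{equation}
\Delta(\cT)\leq4L\kappa+\sum_j\Delta(\cT_j)\;.
\end{equation}
By condition (i), Eq.~(\ref{block}) applies to each of the at most $L$ groups.
Since $\sqrt d\,2^{-d/4}=O(2^{-d/8})$ and $\eps_{n+1}\leq\eps_\nu$, we obtain
Eq.~(\ref{long}).

For Eq.~(\ref{cells}), take $\cT=[1-l,0]\cup[k+1-l,k]$. Under the stated
condition on $k$ this set is $d$-admissible, with one group if $k<2N$ and two
groups if $k>2N$. Equation (\ref{short}) shows that $Z(-j)$ is within
$O_l(\eps_N)$ of $Z_{N-j}$ for $0\leq j<l$. Hence $B^{-k}P_{\z}B^kP_{\y}$ is
within $O_l(\eps_N)$ of the history operator $C_{\y\z}$, and
\begin{equation}
\Tr[P_{\z}B^k\rho_0B^{-k}]=2^l\,\|B^{-k}P_{\z}B^kP_{\y}\|_2^2
=2^l\,\cD(\y\z,\y\z)+O_l(\eps_N)\;.
\end{equation}
Since $|\cD(\y\z,\y\z)-4^{-l}|\leq\Delta(\cT)$, Eq.~(\ref{cells}) follows from
Eq.~(\ref{long}).

\subsection{Atypical times}

In this section we derive Eq.~(\ref{echo}). We assume $N\eps_{n+1}\to0$ and write
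$X\approx X'$ if $\|X-X'\|_2\to0$ as $N\to\infty$.

We first show that one revolution acts as $K$ on operators far from the ends of
the string. Put $w=\lfloor N/4\rfloor$, and let $Y$ be supported on
$J=[w+1,N-w]$, with $\|Y\|\leq1$. Then $Y$ commutes with $K_{[N-w+1,N]}$, so
Eqs.~(\ref{U}) and (\ref{semi}) give
$B^{N-w}K^\dag YKB^{w-N}\approx S^{-w}YS^w$. The last operator is supported on
$[2w+1,N]$. Applying Eq.~(\ref{short}) for $w$ further steps, we find
\begin{equation} \label{revolution}
B^N(K^\dag YK)B^{-N}\approx Y\;.
\end{equation}

Fix an integer $s$, let $c=\lfloor N/2\rfloor$, and put $X_M=K^MZ_{c-s}K^{-M}$
for $M=0,1,2$. By Eqs.~(\ref{growth}) and (\ref{tail}), $X_M\approx E_JX_M$.
Equation (\ref{revolution}) with $Y=E_JX_M$ therefore gives
$B^NX_{M-1}B^{-N}\approx X_M$ for $M=1,2$.

Now conjugate both $Z(0)$ and $Z(2N+s)$ by $B^{3N+s-c}$. By Eq.~(\ref{short}),
$Z(2N+s)$ becomes $B^{N-c}Z_NB^{c-N}\approx Z_c$, while $Z(0)$ becomes
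approximately $B^{2N}Z_{c-s}B^{-2N}\approx X_2$. Hence
\begin{equation} \label{overlap}
2R(2N+s)-1=\tau(H^-H^+)+o(1)\;,\qquad
H^-\eqdef K^\dag Z_cK\;,\quad H^+\eqdef KZ_{c-s}K^\dag\;.
\end{equation}
The factor $\Theta$ in Eq.~(\ref{CT}) commutes with every $Z_j$. Cutting the
string just before site $c$, or just after site $c-s$, we get the exact
identities
\begin{equation}
H^-=K_{[c,N]}^\dag Z_cK_{[c,N]}\;,\qquad
H^+=K_{[1,c-s]}Z_{c-s}K_{[1,c-s]}^\dag\;.
\end{equation}
For $s\geq1$ these are traceless operators with disjoint supports, so that
$R(2N+s)\to1/2$.

For $s=-\sigma\leq0$ the supports overlap in $I=[c,c+\sigma]$, and
$\tau(H^-H^+)=\tau(E_IH^-\,E_IH^+)$. Put $W=2^{c+\sigma}$, and label the basis
states of $[1,c+\sigma]$ by the integers $x=\xi_{1:c+\sigma}$. Then
\begin{eqnarray}
\Bra xH^+\Ket{x'}&=&\frac{1-(-1)^{x-x'}}{W}
\sum_{u=0}^{W/2-1}e^{2\pi i(x-x')(u+1/2)/W}\nonumber\\
&=&\frac{2i}{W\sin[\pi(x-x')/W]}\qquad\mbox{if $x-x'$ is odd}\;,
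\end{eqnarray}
and the entry vanishes if $x-x'$ is even. The partial trace $E_I$ averages the
entries for which $x$ and $x'$ agree outside $I$. If their bits in $I$ are
$\balpha$ and $\bbeta$, then $x-x'=\balpha-\bbeta$. The calculation for $H^-$ is
the complex conjugate one, with the strings read in reverse. As $N\to\infty$, we
thus have
\begin{equation}
\Bra{\balpha}E_IH^+\Ket{\bbeta}\to\frac{2i}{\pi(\balpha-\bbeta)}\;,\qquad
\Bra{\bbeta}E_IH^-\Ket{\balpha}\to\frac{2i}{\pi(\bar{\balpha}-\bar{\bbeta})}\;.
\end{equation}
The first formula applies when the last bits of $\balpha$ and $\bbeta$ differ,
and the second when their first bits differ. All other entries are zero.
Therefore
\begin{equation}
\lim\tau(H^-H^+)=-\frac{4}{2^{\sigma+1}\pi^2}
\sideset{}{'}\sum_{|\balpha|=|\bbeta|=\sigma+1}
\frac1{(\balpha-\bbeta)(\bar{\balpha}-\bar{\bbeta})}\;,
\end{equation}
which together with Eq.~(\ref{overlap}) proves Eq.~(\ref{echo}).

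For $\sigma=0$ the sum equals 2. For $\sigma=1$, the pair $\{00,11\}$ contributes
$2/9$ and the pair $\{01,10\}$ contributes $-2$, for a total of $-16/9$. These
values give Eq.~(\ref{echovalues}).

\end{document}
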